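\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[Lemma]{Definition}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\Ib}{\bar I}

\title{A characterisation of Bowen--Series-like maps\\ and of their orbit equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In 1979 Bowen and Series encoded a Fuchsian group by an expanding piecewise homeomorphism of the circle. Los and Viana Bedoya found sufficient conditions for going back from such a map to a surface group. We give necessary and sufficient conditions. They describe exactly the Bowen--Series-like maps of geometric presentations of closed surface groups. They involve no assumption on the slope, the orientation or the parity of the relations, and they allow torsion. We also determine when the map and the group are orbit equivalent, and show that this can fail.
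\end{abstract}

\section{Introduction}

We study \emph{expansive piecewise homeomorphisms of the circle}. Such a map $\Phi$ is a homeomorphism on each of $M$ arcs, whose endpoints are the \emph{cutting points}, and every interval has an iterate containing a cutting point. We ask two questions:\\
-- When do the branches of $\Phi$ extend to the generators of a discrete group?\\
-- When do the map and the group have the same orbits?

Both reverse a construction of Bowen and Series \cite{BS}. Take a cocompact discrete group $G$ of isometries of $\HH$ and a fundamental polygon with side pairings $g_1,\dots,g_M$. Cut $\partial\HH$ into $M$ arcs, in the cyclic order of the sides, and apply $g_j$ on the $j$-th arc. We call the result a \emph{Bowen--Series-like map}. It is \emph{geodesic} if each of its steps starts a geodesic ray of the Cayley graph towards the given point.

Maps of this kind were studied by Adler and Flatto \cite{AF}, by Katok and Ugarcovici \cite{KU}, and for triangle groups in \cite{SY}. Los \cite{Los} defined one for every geometric presentation of a surface group, that is, every presentation with planar Cayley 2-complex. Alsed\`a, Juher, Los and Ma\~nosas \cite{AJLM} introduced the whole family of geodesic maps of such a presentation. They showed that these maps are conjugate to maps whose constant slope is the growth rate of the presentation; see also \cite{AKU}. Continuous circle maps that encode Fuchsian lattices are constructed in \cite{LMM}.

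The converse problem was posed by Los and Viana Bedoya \cite{LV}. They assume that $\Phi$ preserves orientation, that $M\ge8$, and that $\Phi$ is conjugate to a map of constant slope $\lambda$ (condition CS-$\lambda$). They also assume that the two orbits of each cutting point run along the two halves of a cycle of even length (E$\pm$) and then coincide (EC). They obtain a piecewise affine surface group that is orbit equivalent to $\Phi$. They point out that these conditions exclude odd relations and the original maps of \cite{BS}, and they ask for better ones.

Our conditions are stated in \S2. They refer to a pairing of the arcs and to a \emph{weight} $L$, which prescribes the lengths of the relations. These data define a cocompact group $G$. Informally, the conditions are:

\noindent$\bullet$ Expansivity (Ex): every interval is eventually cut.

\noindent$\bullet$ Weak Expansion (WE): the image of an arc misses the paired arc, and certain images overlap.

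\noindent$\bullet$ The Ladder Condition (LC): the two orbits of a cutting point run along the two sides of a chain of relations, until they coincide or forever.

\noindent$\bullet$ Balance (B): along this chain neither orbit gets more than one step ahead of the other, and any coincidence occurs at equal times.

\begin{THM}\label{A}
Let $\Phi$ satisfy {\rm(Ex)} and {\rm(WE)}, and let $L$ be a weight. Then $\Phi$ is conjugate to a Bowen--Series-like map of $G$ if and only if it satisfies {\rm(LC)}. In this case its branches extend to generators of a discrete group $G_\Phi<{\rm Homeo}(S^1)$ with the following properties.
\begin{enumerate}
\item $G_\Phi$ is conjugate to the action of $G$ on $\partial\HH$.
\item $G_\Phi$ and $\Phi$ are orbit equivalent if and only if the ladder of every cutting point is finite or eventually periodic. Otherwise there are uncountably many exceptional orbits.
\item If {\rm(B)} holds, then $\Phi$ is conjugate to a map whose branches are affine with slope $\pm\lambda$. Here $\lambda$ is the growth rate of $G$ in the generators $g_j$, an algebraic integer. In the same coordinate every element of $G_\Phi$ is piecewise affine, with slopes in $\{\pm\lambda^k:k\in\mathbb Z\}$.
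\end{enumerate}
\end{THM}

For geodesic maps, (WE) is itself necessary, so no side hypothesis remains.

\begin{THM}\label{B}
Suppose that $M\ge8$, or that $M\ge6$ and $L\ge4$. A piecewise homeomorphism is conjugate to a geodesic Bowen--Series-like map of $G$ if and only if it satisfies {\rm(Ex), (WE), (LC)} and {\rm(B)}.
\end{THM}

This range contains every geometric presentation of a closed hyperbolic surface group, orientable or not, with relations of length at least three. Indeed, if $M<8$ the Euler characteristic forces $M=L=6$. So Theorem \ref{B} characterises the family of \cite{AJLM} by its dynamics.

The main theorem of \cite{LV} is the case where the coincidence occurs in the first relation of the chain, after half its length on each side (Lemma \ref{LVcase}). Even in that case Theorem \ref{A} is stronger, since (CS-$\lambda$) becomes a conclusion.

One might expect every geodesic map to be orbit equivalent to its group. This is false.

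\begin{THM}\label{C}
The genus two surface group has a geometric presentation with a single relation, of length eight, for which some geodesic Bowen--Series-like map is not orbit equivalent to the group.
\end{THM}

The proof has several steps. In \S3 we build the generators by iterating the relations. This is a topological form of the affine extension process of \cite{LV}. The comparison of two orbits along a chain of relations goes back to \cite{BS} and to the cycle property of \cite{KU}. In \S4 we compute an Euler number and apply Matsumoto's rigidity theorem \cite{Ma}. This replaces the hyperbolic graph and the convergence group theorem used in \cite{LV}. In \S5 we decide orbit equivalence by counting left special words. In \S6 we treat geodesic maps, using a lemma on planar graphs proved in the Appendix. Piecewise affine actions of surface groups were already known from work of Ghys \cite{Gh87}, and the hyperbolic groups admitting such actions are determined in \cite{DEKK}.

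Three cases are not covered: non-geodesic maps that violate (WE), groups with cusps, and maps whose branches generate a discrete group without being the side pairings of a polygon.

\section{A class of piecewise homeomorphisms}

\subsection{The maps and the groups}

Let $M\ge3$ cutting points divide $S^1$ into open arcs $I_1,\dots,I_M$, in cyclic order. A \emph{piecewise homeomorphism} is a map $\Phi$ whose restriction to each $I_j$ extends to an embedding $\Phi_j:\Ib_j\to S^1$. At a cutting point it takes either of its one-sided values. Let $\varepsilon_j=\pm1$ be the orientation of $\Phi_j$. Conjugacies are required to respect the indices. A \emph{homterval} is an open arc none of whose iterates contains a cutting point.

\smallskip
\noindent{\bf(Ex)}\quad $\Phi$ has no homterval.
\smallskip

A \emph{pairing} is an involution $\iota$ of the indices, possibly with fixed points, such that $\varepsilon_{\iota j}=\varepsilon_j$.

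\smallskip
\noindent{\bf(WE)}\quad $\Phi(I_j)\cap I_{\iota j}=\emptyset$ for all $j$, and $\Phi(I_{\iota i})\cap\Phi(I_{\iota j})\ne\emptyset$ whenever $I_i$ and $I_j$ are adjacent.
\smallskip

A \emph{flag} $f=(j,\mp)$ is an arc $I_j$ together with its left or right endpoint, denoted $z_f$. We write $I_f,\Phi_f,g_f$ for $I_j,\Phi_j,g_j$. Let $\sigma f$ be the other flag with the same endpoint, and put
\[
\rho(j,s)=(j,-s),\qquad \tau(j,s)=(\iota j,-\varepsilon_js),\qquad \delta=\sigma\tau .
\]
The maps $\sigma,\rho,\tau$ are involutions, and $\rho\tau=\tau\rho$. When all $\varepsilon_j=1$, the map $\delta$ acts on left and right flags as the permutations $\delta$ and $\gamma$ of \cite{LV}.

A \emph{weight} assigns an integer $L(f)\ge3$ to each flag. It must be invariant under $\sigma$ and $\tau$, and $L(f)$ must be a multiple of the length of the $\delta$-cycle of $f$. We also require $\sum 1/L<M/2-1$, the sum being over the cutting points; this is automatic for $M\ge7$. Put
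\begin{equation}\label{pres}
G=\langle g_1,\dots,g_M\mid g_jg_{\iota j}=1,\ \ g_{\delta^{L(f)-1}f}\cdots g_{\delta f}\,g_f=1\rangle .
\end{equation}
Glue the sides of an $M$-gon according to $\tau$, and choose the local groups so that $L(f)$ copies of the polygon meet at the corner $f$. This gives a compact orbifold with fundamental group $G$ and Euler characteristic $1-M/2+\sum1/L<0$. It is therefore hyperbolic \cite[Ch.~13]{Th}. So $G$ acts on $\HH$ with a topological fundamental polygon whose side pairings are the $g_j$.

The dual graph $\Gamma$ of the tiling is the Cayley graph of $G$. It is planar and $M$-valent, and its faces have $L(f)$ sides. The edge $j$ at the vertex $v$ leads to $vg_j^{-1}$. The sets $C_j\subset\partial\HH$ consist of the endpoints of the geodesic rays of $\Gamma$ that start at $1$ with the edge $j$.

\begin{definition}
A \emph{Bowen--Series-like map} of $G$ is a piecewise homeomorphism of $\partial\HH$ with $\Phi_j=g_j$ on $\Ib_j$, the arcs $I_j$ being in the cyclic order of the sides of the polygon. It is \emph{geodesic} if $\Ib_j\subset C_j$ for all $j$.
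\end{definition}

\subsection{The ladder condition}

From now on we assume (Ex) and (WE), except in Lemma \ref{LVcase} and Proposition \ref{necessary}, where they are proved.

The complement of $I_f\cup\Phi(I_{\tau f})$ consists of two closed arcs, possibly reduced to points. The \emph{gap} $A_f$ is the one that joins $z_f$ to $\Phi_{\tau f}(z_{\tau f})$. A homeomorphism that extends both $\Phi_f$ and $\Phi_{\tau f}^{-1}$ must send $A_f$ onto $A_{\tau f}$.

A \emph{rung} is a triple $(f,x,y)$ with $x\in A_f$ and $y\in A_{\tau f}$. Its \emph{mirror} is $(\tau f,y,x)$. The \emph{cutting rungs} are the rungs $(f,z_f,\Phi_f(z_f))$.

We say that $x_0$ \emph{follows $f$ for $a$ steps}, ending at $x_a$, if $x_t\in\Ib_{\delta^tf}$ and $x_{t+1}=\Phi_{\delta^tf}(x_t)$ for $0\le t<a$.

\begin{definition}
Let $(f,x,y)$ be a rung and $L=L(f)$. Consider integers $a,b\ge0$ such that $x$ follows $\sigma f$ for $b$ steps, ending at $x'$, and $y$ follows $\delta f$ for $a$ steps, ending at $y'$.
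\begin{itemize}
\item The rung \emph{passes} to $(\rho\delta^b\sigma f,x',y')$ if $a+b=L-2$ and this triple is a rung.
\item It \emph{closes} if it does not pass and, for some such $a,b$, we have $a+b=L-1$ and $x'=y'\neq z_{\delta^b\sigma f}$.
\end{itemize}
A \emph{ladder} is a sequence of rungs, each passing to the next, which is infinite or ends with a rung that closes. A rung that starts a ladder is \emph{linked}. The \emph{word} of the ladder is the sequence of pairs $(f,b)$ of its passing rungs. The ladder is \emph{eventually periodic} if its word is.
\end{definition}

In $\Gamma$, a rung is an edge. The two orbits leave its ends and go round an adjacent face. They either meet, or arrive at the ends of another edge of that face.

Let $(a_n,b_n)$ be the numbers attached to the successive rungs of a ladder. We say that its first rung \emph{admits} $d$ if the sequence
\[
d_0=d,\qquad d_{n+1}=d_n+a_n-b_n
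\]
stays in $\{-1,0,1\}$ and, when the ladder is finite, ends with $0$.

\smallskip
\noindent{\bf(LC)}\quad Every cutting rung is linked.

\noindent{\bf(B)}\quad\ \ Every cutting rung admits $1$.
\smallskip

These conditions involve only the one-sided orbits of the cutting points. The ladders of the cutting rungs are the \emph{cutting ladders}.

\subsection{Elementary properties of ladders}\label{elem}

Fix a flag $f$, and put $L=L(f)$ and $f_t=\delta^t\sigma f$. Then $\sigma f_{t+1}=\tau f_t$ and $f_{L-1}=\tau f$. Cut the circle open at $z_{f_t}$ and identify it with an interval $S_t=[0,1]$ in which $I_{f_t}$ starts at $0$. This interval has two subdivisions:
\[
\begin{array}{llll}
\Ib_{f_t}=[0,\alpha_t], & A_{\rho f_t}=[\alpha_t,\beta_t], & \Phi_{\tau f_t}(\Ib_{\tau f_t})=[\beta_t,\eta_t], & A_{f_t}=[\eta_t,1];\\[2pt]
\Ib_{\sigma f_t}=[\alpha'_t,1], & A_{\rho\sigma f_t}=[\beta'_t,\alpha'_t], & \Phi_{\tau\sigma f_t}(\Ib_{\tau\sigma f_t})=[\eta'_t,\beta'_t], & A_{\sigma f_t}=[0,\eta'_t].
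\end{array}
\]
The second half of (WE) gives
\begin{equation}\label{O}
\beta_t<\beta'_t .
\end{equation}
Let $Q_t\subset S_t\times S_{t+1}$ be the union of three sets:
\begin{itemize}
\item the \emph{first graph}, that of the increasing map $\Phi_{f_t}:[0,\alpha_t]\to[\eta'_{t+1},\beta'_{t+1}]$;
\item the \emph{box} $[\alpha_t,\beta_t]\times[\beta'_{t+1},\alpha'_{t+1}]$, whose points are the rungs with flag $\rho f_t$;
\item the \emph{second graph}, that of the increasing map $\Phi_{\tau f_t}^{-1}:[\beta_t,\eta_t]\to[\alpha'_{t+1},1]$.
\end{itemize}
The graphs meet the box at two \emph{corners}, which are a cutting rung and the mirror of a cutting rung.

A \emph{chain} for the rung $(f,x,y)$ is a sequence of points $u_t\in S_t$, $0\le t\le L-1$, with $u_0=x\in[0,\eta'_0]$ and $u_{L-1}=y\in[\eta_{L-1},1]$, such that each \emph{step} $(u_t,u_{t+1})$ lies in $Q_t$. Read backwards, it is a chain for the mirror rung.

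For rungs with flag $f$, we order $A_f$ away from $z_f$ and $A_{\tau f}$ towards $z_{\tau f}$. These are the orders of $S_0$ and $S_{L-1}$. For the rungs in a box, the same convention gives the orders of $S_t$ and $S_{t+1}$.

\begin{Lemma}\label{chain}
A chain consists of $b$ steps on the first graph outside the box, at most one step in the box (its \emph{exit}), and then steps on the second graph outside the box. The number $b$ and the existence of an exit depend only on $x$.

A rung passes if and only if it has a chain with an exit, and then it passes to that exit. It closes if and only if it has a chain without an exit.
\end{Lemma}

\begin{proof}
If step $t$ is in the box or on the second graph, then $u_{t+1}\ge\beta'_{t+1}>\beta_{t+1}$ by \eqref{O}. So the next step is on the second graph, outside the box. Thus $b$ is the first $t\le L-2$ with $u_t\ge\alpha_t$, or $L-1$ if there is none. There is an exit exactly when $b\le L-2$ and $u_b\le\beta_b$.

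The steps on the first graph are the steps of $x$, and those on the second are the steps of $y$. The former keep the coordinate in $[0,1)$ and the latter keep it in $(0,1]$. So the two orbits form a chain exactly when they end in a box, or at the same point of some $(0,1)\subset S_b$.
\end{proof}

In particular a rung has at most one ladder, and the mirror of a linked rung is linked.

\begin{Lemma}\label{word}
Among any $M$ consecutive passing rungs of a ladder, one has $b\ge1$ and one has $a\ge1$. An infinite ladder is determined by its word.
\end{Lemma}

\begin{proof}
If a rung passes with $b=0$, then $x$ does not move, and the segment from $z_f$ to $x$ loses the arc $I_{\sigma f}$. This cannot happen $M$ times in a row. The statement for $a$ is the mirror one. If two different rungs had the same infinite word, the arc between their points $x$, or between their points $y$, would be a homterval.
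\end{proof}

\begin{Lemma}\label{LVcase}
The hypotheses of the main theorem of \cite{LV} imply {\rm(Ex), (WE), (LC)} and {\rm(B)}, with $L(f)=2k$ the length of the $\delta$-cycle of $f$. The cutting ladders are finite or eventually periodic. This remains true if {\rm(CS-$\lambda$)} is weakened to {\rm(Ex)}.
\end{Lemma}

\begin{proof}
Condition (CS-$\lambda$) implies (Ex). By (E$\pm$), the arc $\Phi(I_{\iota j})$ misses $I_j$ and contains every $I_m$ with $m\ne j,j\pm1$. This gives (WE). Since the arcs in \cite{LV} are half open, (E$-$) also shows that $\Phi_j(\Ib_j)$ does not contain the left endpoint of $I_{\iota j}$.

By (E$\pm$) and (EC), the point $z_f$ follows both $\sigma f$ and $f$ for $k$ steps, and the two orbits end at the same point. By the previous remark, this point is not $z_{\delta^k\sigma f}$. So the cutting rung has a chain with $k$ steps on the first graph and $k-1$ on the second.

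If the chain has no exit, the rung closes with $d_1=0$. Otherwise the exit is a corner. It is then a cutting rung reached with $d_1=1$, or the mirror of one reached with $d_1=-1$, and the argument repeats. There are only finitely many such rungs.
\end{proof}

\section{Construction of the group from the map}

We show that the linked rungs fill the gaps with the graphs of homeomorphisms.

\begin{Lemma}\label{mono}
If $(f,x,y)$ and $(f,\tilde x,\tilde y)$ are distinct linked rungs and $x\le\tilde x$, then $x<\tilde x$ and $y<\tilde y$.
\end{Lemma}

\begin{proof}
Call two distinct pairs \emph{inverted} if, in some order, $x\le\tilde x$ and $y\ge\tilde y$. We must show that no two linked rungs are inverted. Suppose that two are, and take their chains $u_t,\tilde u_t$.

If no two corresponding steps were inverted, then $u_0<\tilde u_0$ would give $u_{L-1}<\tilde u_{L-1}$, and $u_0=\tilde u_0$ would give $u_{L-1}=\tilde u_{L-1}$. So the steps are inverted for some $t$. Two inverted points of $Q_t$ both lie in the box. Hence both rungs pass with $b=t$, and their exits are again linked and inverted. By induction the two rungs have the same infinite word, which contradicts Lemma \ref{word}.
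\end{proof}

\begin{Lemma}\label{graph}
Under {\rm(LC)}, the linked rungs with flag $f$ form the graph of an increasing homeomorphism $\psi_f:A_f\to A_{\tau f}$, and $\psi_{\tau f}=\psi_f^{-1}$.
\end{Lemma}

\begin{proof}
We use the following principle, which is immediate from Lemma \ref{chain}. Suppose every rung of a set $K$ has a chain whose exit, if any, is linked or lies in $K$. Then every rung of $K$ is linked.

A limit of chains is a chain. Its exit, if any, is either a limit of exits or a corner, and corners are linked by (LC). So the principle applies to the closure of the set of linked rungs, and this set is closed. By Lemma \ref{mono} its part with flag $f$ is strictly increasing. By (LC) this part contains the pair of minima and the pair of maxima of $A_f$ and $A_{\tau f}$. Interpolating, we get increasing homeomorphisms $\psi^0_f:A_f\to A_{\tau f}$ whose graphs contain all linked rungs.

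Given such a system $\psi^n$, replace the box in $Q_t$ by the graph of $\psi^n_{\rho f_t}$. This gives an increasing homeomorphism $q_t:[0,\eta_t]\to[\eta'_{t+1},1]$. The composition $q_{L-2}\circ\dots\circ q_0$ is defined on an interval, and its graph contains every linked rung with flag $f$. In particular it contains the two extreme ones. So it restricts to an increasing homeomorphism $\psi_f^{n+1}:A_f\to A_{\tau f}$ with the same property as $\psi^n_f$.

Every rung on the graph of $\psi^{n+1}$ has a chain whose exit, if any, is on the graph of $\psi^n$. So the principle applies to the set of accumulation points of these graphs as $n\to\infty$. For each flag $f$, this set projects onto $A_f$ and onto $A_{\tau f}$. Hence so does the set of linked rungs, which is therefore the graph of a homeomorphism. The last assertion follows by taking mirrors.
\end{proof}

An \emph{extension} of $\Phi$ is a family of homeomorphisms $\varphi_j$ of $S^1$ such that $\varphi_j=\Phi_j$ on $\Ib_j$ and $\varphi_{\iota j}=\varphi_j^{-1}$. Given an extension and a flag $f$, put
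\[
h_t=\varphi_{f_{t-1}}\circ\dots\circ\varphi_{f_0},\qquad D_t=h_t^{-1}(A_{f_t}).
\]
The map $\varphi_{f_t}$ sends $\eta_t$ to $z_{f_{t+1}}$. So, in the coordinate of $S_0$ lifted to $\mathbb R$,
\[
D_t=[w_{t+1},w_t]\quad\text{with}\quad 1=w_0\ge w_1\ge\dots\ge w_L,
\]
and $h_t$ identifies $[w_t-1,w_t]$ with $S_t$. For $x\in A_f$, the steps $(h_tx,h_{t+1}x)$, $t\le L-2$, all lie in the sets $Q_t$ exactly when $x\le w_{L-1}$.

If the relation $h_L={\rm id}$ holds, then $w_0-w_L$ is a non-negative integer. We call it the \emph{winding number} $n_F$ of the corresponding faces $F$ of $\Gamma$.

\begin{Prop}\label{rel}
Condition {\rm(LC)} holds if and only if $\Phi$ has an extension that satisfies the relations \eqref{pres} with all winding numbers equal to $1$. This extension is unique: it equals $\psi_f$ on $A_f$.
\end{Prop}

\begin{proof}
Assume (LC). Define $\varphi_j$ to be $\Phi_j$ on $\Ib_j$, $\Phi_{\iota j}^{-1}$ on $\Phi_{\iota j}(\Ib_{\iota j})$, and $\psi_f$ on the two gaps. This is an extension. Exits of linked rungs are linked, so the chain of $(f,x,\varphi_fx)$ is $u_t=h_t(x)$. Since $\varphi_{f_{L-1}}=\varphi_f^{-1}$, we get $h_L={\rm id}$ on $A_f$. The same argument for the flag $\sigma f_{t+1}$ gives $h_L={\rm id}$ on $D_t$.

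The chain of the cutting rung starts at $0$ and ends at $\eta_{L-1}$, which means that $w_L=0$. So the arcs $D_0,\dots,D_{L-1}$ tile the circle exactly once. Hence $h_L={\rm id}$ everywhere and $n_F=1$.

Conversely, suppose that $h_L={\rm id}$ and $w_L=0$ for every flag. Then $A_f=D_{L-1}=[0,w_{L-1}]$. So every rung $(f,x,\varphi_fx)$ has the chain $h_t(x)$, and its exit, if any, is a rung of the same form. All these rungs are therefore linked, and they include the cutting rungs.
\end{proof}

\begin{definition}
Under (LC), $G_\Phi$ is the subgroup of ${\rm Homeo}(S^1)$ generated by this extension.
\end{definition}

\section{The action of $G_\Phi$ is a boundary action}

Let $G_0\lhd G$ be a torsion-free subgroup of finite index in the kernel of $g_j\mapsto\varepsilon_j$. Then $\Sigma=\HH/G_0$ is a closed oriented surface, cellulated by $\Gamma/G_0$. Let $V$ and $E$ be its numbers of vertices and edges.

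\begin{Lemma}\label{euler}
Let $(\varphi_j)$ be an extension satisfying \eqref{pres}. The Euler number of the resulting action of $G_0$ is
\[
o\,\Big(V-E+\sum_Fn_F\Big),\qquad o=\pm1,
\]
the sum being over the faces of $\Sigma$. If $S^1=\partial\HH$ and $\varphi_j=g_j$, this number is $\chi(\Sigma)$, and $o=1$ exactly when the arcs $I_j$ are in the cyclic order of the sides.
\end{Lemma}

\begin{proof}
Thicken $\Gamma$, so that $\HH$ is divided into vertex discs, edge bands and face discs. We define a $G_0$-equivariant map from the boundaries of these pieces to $S^1$. This is a partial section of the flat circle bundle over $\Sigma$.

On the boundary of the disc of $v$, the map runs through $v\Ib_j$ along the segment where band $j$ is attached, and is constant between these segments. The two ends of that band are then sent to $v\Ib_j$ and $vg_j^{-1}\Ib_{\iota j}=v\Phi_{\iota j}(\Ib_{\iota j})$. We send its two sides onto the two gaps $vA_f$ between these arcs.

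The boundary of a vertex disc or of a band now goes monotonically once around $S^1$. The boundary of a face runs through translates of the arcs $D_t$, so it goes monotonically $n_F$ times around. Two pieces that share a segment on which the map is not constant have degrees of opposite signs. As $\Gamma$ is connected, the degrees are $o$ for the vertices, $-o$ for the bands and $o\,n_F$ for the faces. The Euler number is their sum.

For the action on $\partial\HH$ the bundle is the unit tangent bundle, and the section is a vector field. The last assertion is then the Poincar\'e--Hopf theorem.
\end{proof}

We use the following theorem of Matsumoto \cite{Ma}; see also \cite{Gh}. \emph{If an orientation preserving action $\varphi$ of $G_0=\pi_1(\Sigma)$ on $S^1$ has Euler number $\pm\chi(\Sigma)$, there is a continuous monotone map $h:S^1\to\partial\HH$ of degree $\pm1$ with $h\circ\varphi(g)=g\circ h$ for all $g\in G_0$.}

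\begin{proof}[Proof of the equivalence and of part 1 in Theorem \ref{A}]
Assume (LC), and let $\varphi$ be the action of $G$ given by Proposition \ref{rel}. By Lemma \ref{euler} its Euler number is $\pm\chi(\Sigma)$, so we have a map $h$ as above.

Suppose that $U=h^{-1}(\xi)$ is a non-degenerate arc. Each $G_0$-orbit meets $U$ in at most one orbit of the stabiliser of $\xi$, which is trivial or infinite cyclic. Such an orbit is a point or a monotone sequence, so it is nowhere dense. But the $G$-orbits of the cutting points form finitely many $G_0$-orbits, and their union is dense by (Ex). This is a contradiction, so $h$ is a homeomorphism.

For $g\in G$, the homeomorphism $g^{-1}h\varphi(g)h^{-1}$ commutes with $G_0$. It therefore fixes the attracting points of all non-trivial elements of $G_0$, and is the identity. So $h$ conjugates $\varphi$ to the action of $G$ on $\partial\HH$. Lemma \ref{euler} now gives $\chi(\Sigma)=o\,\chi(\Sigma)$, so $o=1$. Hence $h\Phi h^{-1}$ is a Bowen--Series-like map.

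Conversely, let $\Phi$ be Bowen--Series-like, with the extension $(g_j)$. By Lemma \ref{euler}, $\sum_F(n_F-1)=0$. If some $n_F$ were $0$, all the gaps $A_{f_t}$ would be points. A short arc $(0,\epsilon)\subset S_0$ would then follow $f_0$ for $L$ steps and return by the identity, contradicting (Ex). So every $n_F$ is $1$, and Proposition \ref{rel} gives (LC).
\end{proof}

\section{Orbit equivalence}

Assume (LC), and identify $S^1$ with $\partial\HH$ and $\varphi_j$ with $g_j$. Write $x\sim y$ if $\Phi^n(x)=\Phi^m(y)$ for some $n,m\ge0$. Each class lies in a $G$-orbit. An orbit is \emph{exceptional} if it is not a single class. We say that $\Phi$ and $G$ are \emph{orbit equivalent} if only finitely many orbits are exceptional. Exceptions must be counted by orbits, since a pair of inequivalent points remains so when one point is replaced by a preimage.

Call $x$ \emph{regular} if its $G$-orbit contains no cutting point. A regular point $x$ defines a \emph{path} in $\Gamma$ from every vertex: leave $v$ by the edge $j$ such that $v^{-1}x\in I_j$.

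Each $x\in A_f$ carries the linked rung $(f,x,g_fx)$. Passing with a given $b$ is a closed condition. So the words of the infinite ladders form a closed shift-invariant set $X$. By Lemma \ref{word}, $X$ is in bijection with the set of these ladders. A finite word is \emph{left special} if it occurs in $X$ after two different letters.

\begin{Lemma}\label{special}
Every linked rung is the exit of a linked rung, which is unique if its point is regular. Every left special word is a prefix of the word of a cutting ladder with its first letter removed. Consequently, $X$ has $O(n)$ factors of length $n$.
\end{Lemma}

\begin{proof}
Fix a flag $f'$ and put $L=L(\rho f')$. For each $b\le L-2$ there is exactly one flag $f$ with $\rho\delta^b\sigma f=f'$. The corresponding arcs $h_b(A_f)$ are the arcs $D_{L-1},\dots,D_1$ of the flag $\sigma\rho f'$. They tile an interval that contains $A_{f'}$. The rung at $x'\in A_{f'}$ has a predecessor with letter $(f,b)$ exactly when $x'$ lies in the tile $h_b(A_f)$. This proves the first assertion.

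The points of $A_{f'}$ whose ladder begins with a given word $W$ form an interval. If $W$ is left special, this interval meets two tiles. It then contains the lower endpoint $h_b(z_f)$ of the upper tile, and this point carries the exit of a cutting rung.

So there are at most $2M$ left special words of each length. The number of factors therefore grows by a bounded amount from one length to the next.
\end{proof}

\begin{Lemma}\label{dich}
If every cutting ladder is finite or eventually periodic, then every element of $X$ is eventually periodic and $X$ has finitely many periodic orbits. Otherwise $X$ is uncountable.
\end{Lemma}

\begin{proof}
Let $u$ be a primitive word. A \emph{run} is a factor $pWq$ of $X$, where $p,q$ are letters and $|W|\ge|u|$, such that $W$ is a factor of $u^\infty$ but $pW$ and $Wq$ are not.

We claim that runs have bounded length. Otherwise there are arbitrarily long runs with the same $q$ and with $W$ ending at the same position of $u$. For each of them, $Wq$ occurs after $p$, and also occurs after a different letter inside a longer run. So the words $Wq$ are left special, and none is a prefix of another. By Lemma \ref{special} such a family has at most $2M$ members. This proves the claim.

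Suppose that an element of $X$ is not eventually periodic. By the claim, its $\omega$-limit set contains no periodic sequence. Likewise, if $X$ has infinitely many periodic orbits, their accumulation set contains no periodic sequence. In either case $X$ contains an infinite minimal subshift $X'$, and $X'$ is uncountable.

An infinite minimal subshift has left special words of every length. Infinitely many of those of $X'$ are prefixes of the same shifted cutting word. That word then belongs to $X'$, so it is not eventually periodic. Both assertions follow.
\end{proof}

\begin{proof}[Proof of part 2 of Theorem \ref{A}]
Let $x$ be regular. We have $x\sim g_jx$ if $x\in I_j$, if $g_jx\in I_{\iota j}$, or if $x$ lies in a gap of $I_j$ and its ladder is finite. So every exceptional orbit contains a cutting point or a point with an infinite ladder. Ladders with a common tail start in the same $G$-orbit. In the first case of Lemma \ref{dich}, there are therefore finitely many exceptional orbits.

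In the second case, uncountably many points $x\in A_f$, for some $f$, have an infinite non-periodic word, are regular and have trivial stabiliser. Fix such a point. Extend its ladder backwards by Lemma \ref{special}, and draw it as a bi-infinite line $\ell$ in the dual graph of $\Gamma$. This line crosses the edge $f$ at the vertex $1$.

Each rung determines both the next one and the previous one, and the word is not periodic. So $\ell$ crosses no edge twice, and is proper. It crosses the edge $j$ at $v$ only if $v^{-1}x$ lies in a gap of $I_j$. Hence it crosses no path of $x$.

If $x\sim g_fx$, then the paths of $x$ from the two ends of the edge $f$ meet, because the stabiliser is trivial. Together with that edge they form a closed walk that $\ell$ crosses exactly once. This is impossible in the plane. So the orbit of $x$ is exceptional.
\end{proof}

\section{Geodesic maps}

\subsection{Balance gives constant slope}

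Assume (LC) and (B). The \emph{lag} of a rung with a finite ladder is $\sum_n(b_n-a_n)$. This is the only value that the rung can admit. If the exit of a linked rung admits $d'$, or if the rung closes, put respectively
\begin{equation}\label{lag}
d=2b-L+2+d'\qquad\text{or}\qquad d=2b-L+1 .
\end{equation}
The rung admits $d$ if and only if $|d|\le1$.

\begin{Lemma}\label{lagmono}
The lag takes its values in $\{-1,0,1\}$ and is a non-increasing function of $x\in A_f$.
\end{Lemma}

\begin{proof}
As $x$ increases, the possible behaviours come in this order: closing with $b+1$, passing with $b$, closing with $b$, passing with $b-1$, and so on. By \eqref{lag}, if $x<\tilde x$ and $d<\tilde d$, then both rungs pass with the same $b$, and $d'<\tilde d'$.

It follows that rungs with $x<\tilde x$ never admit values $d<\tilde d$. Otherwise they would have the same infinite word, contradicting Lemma \ref{word}.

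We now show, by induction on the length of a finite ladder, that $|d|\le1$. By (B), the rungs at the two ends of $A_f$ admit $1$ and $-1$. Suppose that an interior point has $d>1$. Comparing it with the cutting rung, we find that both pass with the same $b$, and that their exits admit values in increasing order. We have just excluded this. The case $d<-1$ is the mirror one.
\end{proof}

\begin{Prop}\label{isgeo}
Under {\rm(LC)} and {\rm(B)}, the map $\Phi$ is geodesic. Moreover, every point of $\partial\HH$ is the endpoint of a geodesic ray that is a limit of paths from $1$.
\end{Prop}

\begin{proof}
The points of $A_f$ with an infinite ladder form a closed set. It has empty interior: on an arc inside it each $b_n$ would be locally constant, hence constant, contradicting Lemma \ref{word}. So the set $Y$ of regular points whose orbit contains no point with an infinite ladder is dense and $G$-invariant.

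For $x\in Y$, any two paths of $x$ merge. By (Ex), no path visits a vertex twice. If the paths from $1$ and from $g^{-1}$ merge after $n$ and $m$ steps, put $c(g,x)=n-m$. This is an additive cocycle. The value $c(g_j,x)$ is $1$ on $I_j$, is $-1$ on $\Phi(I_{\iota j})$, and is the lag on the gaps. By Lemma \ref{lagmono}, $|c(g,x)|\le|g|$.

The $n$-th vertex $v$ of the path from $1$ satisfies $c(v^{-1},x)=n$. So this path is a geodesic ray. Its endpoint $e(x)$ depends continuously and equivariantly on $x\in Y$.

Choose $k_n\in G$ with $k_n\to x$, such that $k_n^{-1}$ tends to a boundary point other than $x$ and $e(x)$. Then $k_nx\to x$ and $e(k_nx)=k_ne(x)\to x$. By continuity, $e(x)=x$. Both assertions follow by taking limits of rays.
\end{proof}

\begin{proof}[Proof of part 3 of Theorem \ref{A}]
Let $p_n$ be the number of itineraries of length $n$ realised on an open arc, and put $\lambda=\lim p_n^{1/n}$. Let $s_n$ be the size of the sphere of radius $n$ in $\Gamma$. Every vertex is uniformly close to a geodesic ray from $1$, and asymptotic rays from $1$ are uniformly close. So Proposition \ref{isgeo} gives $s_n\le Cp_n$. In particular $\lambda>1$.

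A piecewise continuous, piecewise monotone interval map of entropy $\log\lambda>0$ is semiconjugate, by a continuous monotone surjection, to a map of constant slope $\pm\lambda$. This is the theorem of Parry and Milnor--Thurston, in the form proved in \cite{AM}. We apply it to the circle cut open at a cutting point. It gives a non-atomic probability measure $\mu$ such that $\mu(\Phi U)=\lambda\mu(U)$ for every arc $U\subset I_j$.

By Lemma \ref{word}, the points whose ladder begins with a given word of length $n$ have measure at most $\lambda^{-\lfloor n/M\rfloor}$. By Lemma \ref{special}, $X$ has only $O(n)$ such words. So the points with an infinite ladder form a null set in every gap.

Near a regular point of $A_f$ with a finite ladder, $g_f$ is a branch of $\Phi^{-m}\Phi^n$, where $n-m$ is the lag. These points have full measure in $A_f$, and their images have full measure in $A_{\tau f}$. By Lemma \ref{lagmono}, the circle is therefore divided into at most four arcs, on each of which $g_j$ multiplies $\mu$ by $\lambda$, $1$ or $\lambda^{-1}$.

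It follows that the support of $\mu$ is $G$-invariant. Since $G$ acts minimally, the support is the whole circle. In the coordinate defined by $\mu$, the map and the group have the stated form.

Finally, on the union of the cylinders of length $n$ whose path ends at a given vertex $v$, we have $\Phi^n=v^{-1}$. This map is injective, so the union has measure at most $\lambda^{-n}$. Hence $\lambda^n\le s_n\le Cp_n$, and $\lambda$ is the growth rate. It is an algebraic integer because the elements of $G$ are counted by a finite automaton \cite{Ca}.
\end{proof}

\subsection{The conditions are necessary}\label{nec}

Put $\kappa=3$ if $M\ge8$. Otherwise assume $M\ge6$ and $L\ge4$, and put $\kappa=2$. In both cases $M\ge2\kappa+2$.

A path in $\Gamma$ is \emph{straight} if, at each interior vertex, it has at least $\kappa+1$ face corners on each side. Every edge starts a straight ray. The following lemma is proved in the Appendix.

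\begin{Lemma}\label{straight}
Let $r=(r_0,r_1,\dots)$ be a straight ray.
\begin{enumerate}
\item Each segment of $r$ is the unique geodesic between its ends. In particular $r$ converges to a point $\xi\in\partial\HH$, which we call a \emph{straight point}.
\item Every geodesic ray to $\xi$ contains $r_n$ for all large $n$.
\item Suppose an edge $ur_0$ is separated from $r_0r_1$ by at least $\kappa$ corners on each side. Then every geodesic ray from $u$ to $\xi$ starts with that edge.
\end{enumerate}
\end{Lemma}

\begin{Prop}\label{necessary}
A geodesic Bowen--Series-like map satisfies {\rm(Ex), (WE), (LC)} and {\rm(B)}.
\end{Prop}

\begin{proof}
Straight points form a $G$-invariant set, so they are dense. Let $\xi$ be one. By Lemma \ref{straight}(2), each step of a path of $\xi$ decreases the distance to $r_n$ for all large $n$. This holds whichever branch is chosen at a cutting point. So the path is a geodesic ray converging to $\xi$.

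Hence every itinerary realised on an open arc is a geodesic word. This gives the first half of (WE). It also gives (Ex), since a homterval would contain two straight points with the same path.

Given adjacent edges $i,j$ at the vertex $1$, choose a straight ray whose first edge is at least $\kappa$ corners from both, on each side. Let $\xi$ be its endpoint. By Lemma \ref{straight}(3), the point $g_j\xi$ lies in no $\Ib_m$ with $m\neq\iota j$. So $\xi\in\Phi(I_{\iota j})$, and likewise $\xi\in\Phi(I_{\iota i})$. This proves (WE). Theorem \ref{A} now gives (LC).

By Lemma \ref{chain}, the steps on the two sides of a cutting ladder are taken in the half-open intervals $[0,\alpha_t)$ and $(\alpha'_t,1]$. So any finite part of either side, read from the vertex $1$, is an itinerary of a one-sided neighbourhood of $z_f$. It is therefore geodesic. The number $d_n$ is the difference between the lengths of the two sides. These sides end at adjacent vertices, or at the same vertex after the ladder closes. This is (B).
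\end{proof}

Theorem \ref{B} follows from Theorem \ref{A} and Propositions \ref{isgeo} and \ref{necessary}.

\subsection{A geodesic map that is not orbit equivalent to its group}

\begin{proof}[Proof of Theorem \ref{C}]
Take indices modulo $8$, all $\varepsilon_j=1$, and $\iota=(0\,2)(1\,4)(3\,6)(5\,7)$. The map $\delta$ acts on right flags and on left flags respectively by
\[
\delta_+=\iota-1=(0\,1\,3\,5\,6\,2\,7\,4),\qquad \delta_-=\iota+1=(0\,3\,7\,6\,4\,2\,1\,5).
\]
With $L=8$, the group $G$ is the genus two surface group, with one relation.

We recall from \cite{Los,AJLM} the structure of the sets $C_j$. They are closed arcs, each meeting only its two neighbours, along arcs $J_i=C_{i-1}\cap C_i$. Any choice of points $\theta_i\in J_i$ as the left endpoints of the $I_i$ gives a geodesic map.

Let $J_i^-$ and $J_i^+$ be the closed parts of $J_i$ to the left and to the right of $\theta_i$. At a straight point with a finite ladder, the lag in a gap of $I_j$ is $1$ exactly when the point lies in $C_j$. Such points are dense in the gaps. So, up to closure, the points of lag $1$ in the two gaps at $\theta_i$ fill $J_i^-\subset A_{(i,-)}$ and $J_i^+\subset A_{(i-1,+)}$. In this way each regular point of $J_i$ carries one rung.

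\smallskip
\emph{Predecessors.} By \eqref{lag}, all lags are odd, and a rung of lag $1$ is the exit of a rung with $(d,b)=(1,3)$ or $(-1,2)$. Let the rung of lag $1$ be carried by $x\in J_j^-$, and define $i$ by $j=\delta_+^3(i-1)$. In the first case the predecessor has flag $(i,-)$. In the second case its mirror has flag $(i-1,+)$.

In both cases the predecessor is, up to mirror, the rung carried by the point $a_j(x)\in J_i$. Here $a_j\in G$ is the inverse of the element $h_3$ of the flag $(i,-)$, so it does not depend on the $\theta$'s. By closedness this holds for every regular $x\in J_j^-$.

Exchanging left and right, the rung carried by a regular $x\in J_j^+$ is, up to mirror, the exit of the rung carried by $b_j(x)\in J_{i'}$. Here $j=\delta_-^3(i')+1$, and $b_j\in G$ does not depend on the $\theta$'s. Putting $\theta_j$ at either end of $J_j$, we see that $a_j(J_j)\subset J_i$ and $b_j(J_j)\subset J_{i'}$. In particular
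\[
a_5:J_5\to J_1,\quad a_1:J_1\to J_0,\quad b_0:J_0\to J_5,\qquad b_5:J_5\to J_3,\quad a_3:J_3\to J_5 .
\]

\emph{Choice of the cutting points.} Put $\theta_1$ and $\theta_3$ at the right ends of $J_1$ and $J_3$, and $\theta_0$ at the left end of $J_0$. The maps $T_1=b_0a_1a_5$ and $T_0=a_3b_5$ are increasing self-maps of $J_5$, ordered from left to right.

The arc $T_0(J_5)$ lies strictly to the left of $T_1(J_5)$. To see this, put $\theta_5$ temporarily at the right end of $J_5$. By \eqref{lag}, the points of $a_3(J_3)$ then pass with $b=3$ and those of $b_0(J_0)$ pass with $b=4$. The number $b$ decreases away from $\theta_5$.

For $s=s_1s_2\dots\in\{0,1\}^{\mathbb N}$, let $x(s)$ be the leftmost point of $\bigcap_nT_{s_1}\cdots T_{s_n}(J_5)$. The function $x$ is strictly increasing for the lexicographic order, and $x(ks)=T_k\,x(s)$ for $k=0,1$.

Let $\mathcal S$ be a Sturmian subshift, with characteristic sequence $s^*$. It is uncountable, and all its elements lie between $0s^*$ and $1s^*$ \cite[Ch.~2]{Lo}. Put $\theta_5=x(s^*)$, and choose the remaining $\theta_i\in J_i$ arbitrarily.

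If $1s\in\mathcal S$, then $s\le s^*$, so $x(s)\in J_5^-$. If $0s\in\mathcal S$, then $s\geq s^*$, so $x(s)\in J_5^+$. In both cases, when $x(s)$ is regular, the rung carried by $x(ks)$ leads in two or three passes to the rung carried by $x(s)$, up to mirror.

So all but countably many of the points $x(s)$, $s\in\mathcal S$, have an infinite ladder, and $X$ is uncountable. By Lemma \ref{dich} and Theorem \ref{A}, the map is not orbit equivalent to $G$.
\end{proof}

\section{Appendix}

We prove Lemma \ref{straight}. Put $q=1$ if $\kappa=3$ and $q=2$ if $\kappa=2$. Then every face has at least $q+2$ sides, and $\kappa=1+2/q$.

The graph $\Gamma$ has no loops or double edges. Indeed, give every corner the angle $\pi/3$. The curvature is then non-positive, and a cycle turns by at most $2\pi/3$ at each vertex. By Gauss--Bonnet, a cycle has length at least three.

Fix a root vertex and let $d$ be the distance to it. A \emph{geodesic tree} $T$ assigns to each other vertex a neighbour, its \emph{parent}, with smaller $d$. Every geodesic to the root lies in such a tree.

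Let $e=vu$ be an edge outside $T$. Neither end is an ancestor of the other. The edge $e$ and the two branches of $T$ from $v$ and $u$ to their first common vertex, the \emph{apex}, bound a disc $D(e)$. Let $k(e,v)$ be the number of face corners of $D(e)$ at $v$.

\begin{Lemma}\label{disc}
\begin{enumerate}
\item $k(e,v)\le1+(1+d(u)-d(v))/q\le\kappa$.
\item If $k(e,v)=\kappa$, the parent $v'$ of $v$ is not the apex, and $D(e)$ has at most $\kappa$ corners at $v'$.
\item On the branch from $v$ to the apex, two consecutive interior vertices cannot both have more than $\kappa$ corners in $D(e)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We use induction on the number of faces of $D(e)$. Let $F$ be the face of $D(e)$ along $e$, with vertices $v=v_0,\dots,v_{L-1}=u$. Give the edge $e_t=v_tv_{t+1}$ the type $+$ if $v_{t+1}$ is the parent of $v_t$, the type $-$ if $v_t$ is the parent of $v_{t+1}$, and the type $0$ otherwise. For type $0$, the disc $D(e_t)$ lies in $D(e)$, on the side of $e_t$ away from $F$. So the induction hypothesis applies to it.

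If $e_{t-1}$ has type $-$ or $0$, the parent edge of $v_t$ is at most $\kappa$ corners from $e_{t-1}$, turning away from $F$. If $e_t$ has type $+$ or $0$, the same holds from $e_t$. Both together would give $M\le2\kappa+1$, which is false. So the sequence of types is $+^b\,0\,-^a$ or $+^b-^a$. Accordingly $D(e)$ is $F\cup D(e_b)$ or $F$.

If $b\ge1$, then $k(e,v)=1$. If $b=0$, then $e_0$ has type $0$, since $v$ is not an ancestor of $u$. In that case
\[
k(e,v)=1+k(e_0,v),\qquad d(v_1)=d(u)-(L-2)\le d(u)-q .
\]
The inequality follows by induction.

(2) Apply the last reduction $\kappa-1$ times. As $(\kappa-1)q=2$, we reach an edge $vu'$ with $k(vu',v)=1$ and $d(u')=d(v)-1$. Its disc has the same apex as $D(e)$, and the same corners at $v'$. Consider the types along its first face, for which $b\ge1$.

If $b\ge2$, then $v'$ is not the apex and has one corner. If $b=1$, there must be an edge $v'u''$ of type $0$, since otherwise $d(u')>d(v')$. Then $d(u'')-d(v')=3-L\le1-q$, and (1) gives $k(v'u'',v')\le2/q=\kappa-1$. So $v'$ is not the apex and has at most $\kappa$ corners.

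(3) Remove the faces of $D(e)$ one at a time, as in (1). An interior vertex $y$ of the branch with $c>1$ corners is an end of an edge $e'$ of type $0$ with $k(e',y)=c-1$. The disc $D(e')$ has the same corners as $D(e)$ further along the branch. If $c>\kappa$, apply (2) to $e'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{straight}]
(1) Take $r_n$ as the root, with $n\ge2$. By induction on the length, every geodesic tree contains $r_1\to\dots\to r_n$. By Lemma \ref{disc}(1) it also contains the edge $r_0r_1$. So $r_1$ is the parent of $r_0$ in every geodesic tree.

(2) We first prove the following, where a vertex counts as its own descendant.

\smallskip
\noindent$(*)$ \emph{If a geodesic tree contains a straight path $y_0\to\dots\to y_{2K+1}$ directed towards the root, then every vertex within distance $K$ of $y_0$ is a descendant of $y_{2K}$.}
\smallskip

Let $v$ be a descendant of $y_m$, with $m\le 2K-2$. Suppose that a neighbour $u$ of $v$ is not a descendant of $y_{m+2}$. Then $vu$ is outside the tree, and $y_{m+1},y_{m+2}$ are interior vertices of the branch from $v$ to the apex. This contradicts Lemma \ref{disc}(3). Statement $(*)$ follows by induction.

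Let $\beta$ be a geodesic ray from a vertex $p$ to $\xi$. Choose $K$ such that $p$ is within distance $K$ of $r_0$, and every $r_n$ is within distance $K$ of $\beta$. Let $n\ge4K+1$.

By (1) and $(*)$, with root $r_n$, every geodesic from $p$ to $r_n$ contains $r_{2K},\dots,r_n$. So every geodesic tree with root $p$ contains $r_n\to\dots\to r_{2K}$. Choose such a tree that contains $\beta$ up to a vertex within distance $K$ of $r_n$. By $(*)$, that vertex is a descendant of $r_{n-2K}$. Hence $\beta$ contains $r_{n-2K}$.

(3) Take a geodesic tree with root $r_n$, $n\ge2$. If the edge $ur_0$ were outside it, then $k(ur_0,r_0)=\kappa$. Lemma \ref{disc}(2) would then contradict the straightness of $r$ at $r_1$. So every geodesic from $u$ to $r_n$ starts with $ur_0$, and we conclude by (2).
\end{proof}

\end{document}
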